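\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\ii}{\mathsf{i}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\mf}{\mathbb{F}_2}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\OGr}{\mathrm{OGr}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SB}{SB}

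\title[The $J$-invariant and Tits algebras]{The $J$-invariant and Tits algebras:\\ exact formulas and optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the degree one parameters of the $J$-invariant of a semisimple group of inner type from the indices of its Tits algebras. The formula holds for every odd prime, and for the prime $2$ unless quadratic forms intervene. In the remaining case we prove a logarithmic lower bound and show that every value between it and the known upper bound occurs.

For algebras with orthogonal involution we find further restrictions, coming from the integrality of the Chern character. They give the exact list of values compatible with given indices, apart from one value for certain indices in degrees divisible by $16$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $G$ be a semisimple group of inner type and $\XX$ its variety of Borel subgroups. By a theorem of Panin~\cite{Pa}, the Grothendieck ring of $\XX$ is determined by the indices of the {\em Tits algebras} of $G$. The Chow motive of $\XX$ modulo a prime $p$ is governed by another invariant, the {\em $J$-invariant} $(j_1,\dots,j_r)$ of Petrov, Semenov and Zainoulline~\cite{PSZ}, which extends Vishik's invariant of quadratic forms. Each $j_\ell$ is bounded by a constant $k_\ell$ of the split group. We are concerned with the parameters $j_1,\dots,j_s$ of degree one.

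Qu\'eguiner-Mathieu, Semenov and Zainoulline~\cite[\S3]{QSZ} bounded these parameters above by $p$-adic valuations of indices of Tits algebras (see also~\cite{PS10}), and below in terms of a {\em common index} $\ii_J$. Junkins~\cite{Ju} extended the second half of their lower bound from $p=2$ to all primes. Together, these results say that
\[
j_\ell\geq\min\{k_\ell,\ \ii_J,\ 2\}.
\]
The constant $2$ is the limit of the method, since Chern classes are known to generate the Chow groups modulo $p$ only up to codimension $p$. For adjoint groups of type $\mathrm D_n$, Zhykhovich~\cite{Zh} later found a formula for the first parameter, reduced the second to the case of quadratic forms, and computed it in some cases.

Our purpose is to find the optimal form of these inequalities. To each nontrivial central homomorphism $z\colon\mu_p\to G^{\mathrm{sc}}$ killed in $G$ we attach three integers $j(z)$, $k(z)$ and $\ii(z)$, which refine $j_\ell$, $k_\ell$ and $\ii_J$. The main result, Thm.~\ref{main}, states that
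\[
j(z)=\min\{k(z),\ii(z)\},
\]
unless $p=2$ and some component of $z$ is the kernel of the vector representation of a spin group. So for odd $p$ the degree one parameters of every semisimple group of inner type are explicit functions of the indices. In the excluded case,
\[
\min\bigl\{k(z),\lceil\log_2(\ii(z)+1)\rceil\bigr\}\leq j(z)\leq\min\{k(z),\ii(z)\},
\]
and by Thm.~\ref{optimal} every value in this range occurs. For quadratic forms, this determines all possible pairs formed by $j_1$ and the index of the Clifford algebra (Cor.~\ref{qf}).

The logarithmic bound is proved by restricting Panin's lattice to an algebraic model of a real projective space. The related idea of restricting it to the split group is due to Zainoulline~\cite{Za}. We also use the Hopf algebra of Petrov and Semenov~\cite{PS21} and, like~\cite{Zh}, the index reduction formula.

For an algebra with orthogonal involution one can ask for more, and prescribe the indices of the algebra and of both components of its Clifford algebra. Thm.~\ref{invol} lists the values that then occur. The list is complete when the degree is not divisible by $16$. In the other degrees one value is left undecided for certain indices (Rem.~\ref{open}). The new restrictions are proved in~\S\ref{obstruction}. One of them rests on the integrality of the Chern character, which goes back to Adams and, for Chow groups, to Haution~\cite{Ha}.

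\subsection*{Notations}

The base field $F$ has characteristic different from $2$, and a bar over a variety denotes extension to an algebraic closure. We fix a prime $p$ and put $\Ch=\CH\otimes\Fp$. A cycle or a class in $K_0$ on $\bar Y$ is {\em rational} if it comes from $Y$.

Let $G_0$ be a split semisimple group with root, character and weight lattices $\Lambda_r\subset\hat T_0\subset\Lambda$. Let $\xi\in Z^1(F,G_0)$ and $G={}_\xi G_0$. A weight $\lambda$ defines a line bundle $\LL(\lambda)$ on $\bar\XX$, with first Chern class $h_\lambda$. The Tits algebras define a homomorphism $\beta\colon\Lambda/\hat T_0\to\mathrm{Br}(F)$.

\begin{ntt}\label{panin}
A {\em flag variety} $Y$ is a projective homogeneous variety under a semisimple group of inner type. An irreducible homogeneous bundle $\EE$ on $\bar Y$ has a central character, hence a Tits class $\beta(\EE)$. By~\cite{Pa}, the rational classes in $K_0(\bar Y)$ are spanned by the classes $\ind\beta(\EE)\cdot[\EE]$. For $Y=\XX$ these bundles are the $\LL(\lambda)$. By the index reduction formula~\cite{MPW}, for every central simple algebra $D$,
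\begin{equation}\label{irf}
\ind D_{F(Y)}=\gcd_{\EE}\ \rk\EE\cdot\ind\bigl([D]+\beta(\EE)\bigr).
\end{equation}
\end{ntt}

\begin{ntt}\label{special}
We use specialization in the following form. Let $V$ be a smooth geometrically integral variety with a point over a field $\Omega$. Then every cycle on $\bar\XX$ that is rational over $F(V)$ is rational over $\Omega$, and $\ind D_\Omega$ divides $\ind D_{F(V)}$.
\end{ntt}

\section{Rational cycles and the $J$-invariant}

For a flag variety $Y$, let $H(Y)$ be the quotient of $\Ch(\bar Y)$ by the ideal generated by the rational cycles of positive codimension. The following lemma is standard; compare~\cite[\S3]{PSZ} and~\cite[\S3]{Zh}.

\begin{lem}\label{equiv}
Let $Y$ and $Y'$ be flag varieties such that the group of $Y'$ splits over $F(Y)$. Then $H(Y)\to H(Y\times Y')$ is an isomorphism. If moreover the group of $Y$ splits over $F(Y')$, the resulting isomorphism $H(Y)\simeq H(Y')$ identifies the first Chern classes of line bundles having the same Tits class.
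\end{lem}

\begin{proof}
Lift the Schubert basis of the generic fiber of $Y\times Y'\to Y$ to homogeneous classes $b_w\in\Ch(Y\times Y')$, one of which is $1$. All fibers are split, and the $b_w$ restrict to a basis on each of them. By the localization sequence, they generate $\Ch(Y\times Y')$ over $\Ch(Y)$. They are also a basis of $\Ch(\bar Y\times\bar Y')$ over $\Ch(\bar Y)$. This gives the first assertion. The second follows because a line bundle with trivial Tits class is rational.
\end{proof}

\begin{ntt}\label{hopf}
By~\cite{Kc}, there is a presentation
\[
\Ch(G_0)=\Ch(\bar\XX)/(h_\lambda,\ \lambda\in\hat T_0)=\Fp[x_1,\dots,x_r]/(x_1^{p^{k_1}},\dots,x_r^{p^{k_r}}),
\]
with generators of nondecreasing degrees prime to $p$. Those of degree one, $x_1,\dots,x_s$, form a basis of $\Lambda/\hat T_0\otimes\Fp$. Monomials are ordered by degree, and then lexicographically starting from the last variable. By definition, $j_\ell$ is the least $e$ such that $x_\ell^{p^e}$ plus a combination of smaller monomials is the image of a rational cycle.

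The ring $H=H(\XX)$ is a quotient Hopf algebra of $\Ch(G_0)$, and the monomials $\prod x_\ell^{m_\ell}$ with $m_\ell<p^{j_\ell}$ are a basis of it (\cite[\S5]{PSZ}, \cite[\S4]{PS21}). For the {\em generic} torsor, that is, the generic fiber of $\mathrm{GL}_N\to\mathrm{GL}_N/G_0$, one has $H=\Ch(G_0)$ by~\cite[Thm.~6.4]{KM}.
\end{ntt}

\begin{dfn}
For $e\geq0$, let $N_e\subset\Lambda$ be the subgroup of those $\lambda$ for which $h_\lambda^{p^e}=0$ in $H$. For a nonzero homomorphism $z\colon\Lambda/\hat T_0\to\Fp$, put
\[
j(z)=\min\{e\mid z(N_e)\neq0\},\qquad
\ii(z)=\min\{v_p(\ind\beta(\lambda))\mid z(\lambda)\neq0\}.
\]
Let $k(z)$ be the value of $j(z)$ for the generic torsor.
\end{dfn}

We also view $z$ as a central homomorphism $\mu_p\to G_0^{\mathrm{sc}}$. The number $j(z)$ cannot increase under scalar extension. The common index of~\cite{QSZ} is $\ii_J=\min_z\ii(z)$.

\begin{lem}\label{dictionary}
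For $\ell\leq s$, let $Z_\ell$ be the set of $z$ with $z(x_1)=\dots=z(x_{\ell-1})=0$ and $z(x_\ell)\neq0$. Then $j_\ell=\max_{z\in Z_\ell}j(z)$ and $k_\ell=\max_{z\in Z_\ell}k(z)$.
\end{lem}

\begin{proof}
By duality, we must show that $j_\ell\leq e$ if and only if $x_\ell\in N_e+\langle x_1,\dots,x_{\ell-1}\rangle$. If the latter holds, then $x_\ell^{p^e}$ is a combination of smaller monomials in $H$. It is therefore not a basis monomial, and $j_\ell\leq e$.

For the converse we count. By Borel's theorem, $H$ is a truncated polynomial algebra. The degrees of its generators are prime to $p$, so its Poincar\'e polynomial determines their degrees and heights. Hence the number of $\ell\leq s$ with $j_\ell>e$ is $\dim\Lambda/N_e$. This is also the number of $\ell\le s$ with $x_\ell\notin N_e+\langle x_1,\dots,x_{\ell-1}\rangle$.
\end{proof}

\begin{ntt}\label{table}
In type $\mathrm D_n$ with $p=2$, let $z_0$ be the nonzero homomorphism that kills the weight $\omega_1$. If $n$ is even there are two others, $z_+$ and $z_-$, each killing one half-spin weight. For simple groups, the tables of~\cite{Kc} and~\cite[4.13]{PSZ} give the following values of $k(z)$.
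\[
\begin{array}{c|c|c|c|c|c|c}
\mathrm A_{n-1}&\mathrm B_n&\mathrm C_n&\mathrm D_n,\ z_0&\mathrm D_n,\ z_\pm&\mathrm E_6&\mathrm E_7\\ \hline
v_p(n)&\lceil\log_2(n+1)\rceil&v_2(2n)&\lceil\log_2n\rceil&v_2(n)&2&1
\end{array}
\]
In general, $\Ch(G_0)$ is the quotient of the tensor product of the Chow rings of the simple adjoint factors by linear forms that $z$ kills. Hence $k(z)$ is the minimum of the above values over the nonzero components of $z$.
\end{ntt}

\section{The degree one parameters in terms of Tits algebras}

This section contains the main result of the paper.

\begin{dfn}
We call $z$ {\em orthogonal} if $p=2$ and either $z$ has a nonzero component on a factor of type $\mathrm B_n$, or its component on some factor of type $\mathrm D_n$ is $z_0$.
\end{dfn}

\begin{thm}\label{main}
Let $z\colon\Lambda/\hat T_0\to\Fp$ be nonzero.
\begin{enumerate}
\item If $z$ is not orthogonal, then $j(z)=\min\{k(z),\ii(z)\}$.
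\item If $z$ is orthogonal, then
\[
\min\bigl\{k(z),\lceil\log_2(\ii(z)+1)\rceil\bigr\}\leq j(z)\leq\min\{k(z),\ii(z)\}.
\]
\end{enumerate}
\end{thm}

By Lemma~\ref{dictionary}, this translates as follows.

\begin{cor}
Let $1\leq\ell\leq s$. If no $z$ is orthogonal, for instance if $p$ is odd, then
\[
j_\ell=\max_{z\in Z_\ell}\min\{k(z),\ii(z)\}\geq\min\{k_\ell,\ii_J\}.
\]
If $p=2$, then in all cases $j_\ell\geq\min\{k_\ell,\lceil\log_2(\ii_J+1)\rceil\}$.
\end{cor}

The logarithm comes from the following lemma.

\begin{lem}\label{sphere}
Let $p=2$ and $1\leq d\leq\ii(z)$. Assume that over $\bar F$ there is a homomorphism $\Spin_{2d+1}\to G_0^{\mathrm{sc}}$ whose restriction to the center is $z$. Then $h_\lambda^d\neq0$ in $H$ whenever $z(\lambda)\neq0$.
\end{lem}

\begin{proof}
Let $q$ be a nondegenerate quadratic form of dimension $2d+1$ over $\bar F$, and let $U\subset\pp^{2d}$ be the complement of the quadric $q=0$. The Chow group and the Grothendieck group of this quadric are generated by its linear sections and by linear subspaces of dimension less than $d$. With $\epsilon=[\OO(1)]$ and $h=c_1(\epsilon)$, localization gives
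\[
\CH(U)=\zz[h]/(2h,h^{d+1}),\qquad K_0(U)=\zz[\epsilon]/\bigl(\epsilon^2-1,(1-\epsilon)^{d+1}\bigr).
\]
Since $(1-\epsilon)^{d+1}=2^d(1-\epsilon)$, the classes of rank zero form a group of order $2^d$. By counting, the surjection $\CH(U)\to\gr K_0(U)$ onto the graded group of the topological filtration is bijective.

The sphere $q=1$ is a double cover of $U$, with associated line bundle $\epsilon$. Fix a point $v_0$ on it. The Clifford product $v\mapsto vv_0$ is a $\mu_2$-equivariant map from the sphere to $\Spin_{2d+1}$. Composing with the given homomorphism and the projection to $\bar\XX$, we obtain a morphism $\varphi\colon U\to\bar\XX$ with $\varphi^*\LL(\lambda)=\epsilon^{z(\lambda)}$.

If $z(\lambda)\neq0$, then $2^d$ divides $\ind\beta(\lambda)$, and $2^d\epsilon=2^d$. So by~\ref{panin}, $\varphi^*$ kills every rational class of rank zero. In particular it kills $[\OO_{\bar V}]$ for every subvariety $V\subset\XX$ of positive codimension. A general translate of $\varphi$ meets $\bar V$ properly, so the image of the cycle $\varphi^*[\bar V]$ in $\gr K_0(U)$ is the class of $\varphi^*[\OO_{\bar V}]$. Hence $\varphi^*[\bar V]=0$. Thus $\varphi^*$ induces a homomorphism $H\to\Ch(U)$, and it sends $h_\lambda^d$ to $h^d\neq0$.
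\end{proof}

\subsection*{Proof of Theorem~\ref{main}}

Put $i=\ii(z)$ and $k=k(z)$. By~\ref{panin}, the total Chern class $(1+h_\lambda)^{\ind\beta(\lambda)}$ is rational. This gives $j(z)\leq i$, as in~\cite{QSZ}. Since $H$ is a quotient of $\Ch(G_0)$, we also have $j(z)\leq k$.

\begin{ntt}\label{small}
We first check that $j(z)\geq\min\{i,k,2\}$, by the argument of~\cite{QSZ} and~\cite{Ju}. Let $e<\min\{i,k,2\}$. By the Riemann--Roch theorem without denominators~\cite[Ex.~15.3.6]{Fu}, the ring $\Ch(\XX)$ is generated by Chern classes in codimensions at most $p$. If $z(\lambda)\neq0$, then $(1+h_\lambda)^{\ind\beta(\lambda)}$ has no terms of degree $1,\dots,p^e$. So every rational cycle of one of these codimensions lies in the ideal generated by the $h_\mu$ with $z(\mu)=0$. The quotient by this ideal is the Chow ring of the split group with character lattice $\ker z$. By~\ref{table}, $h_\lambda^{p^e}$ is nonzero there when $z(\lambda)\neq0$. Hence $j(z)>e$.

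We may therefore assume $i,k\geq3$. Then $z$ vanishes on all exceptional factors.
\end{ntt}

\begin{ntt}\label{reduce}
Extend scalars to the function field of the product of the Severi--Brauer varieties of the classes $\beta(\mu)$ with $z(\mu)=0$. By~\eqref{irf}, there is now a division algebra $D$ of degree $p^i$ such that $\beta(\lambda)=z(\lambda)[D]$ for all $\lambda$.

The factors on which $z$ vanishes have trivial Tits classes. By~\eqref{irf}, splitting them generically does not change $\ind D$, and by Lemma~\ref{equiv} they may then be discarded. None of this increases $j(z)$ or changes $k(z)$. All the $h_\lambda$ with $z(\lambda)=1$ now have the same image $x\in H$, and $j(z)$ is the least $e$ with $x^{p^e}=0$.
\end{ntt}

\begin{ntt}
Suppose $z$ is not orthogonal. Each factor is then of type $\mathrm A$, of type $\mathrm C$, or of type $\mathrm D_n$ with component $z_\pm$.

For each factor of the last kind, pass to the function field of the maximal orthogonal grassmannian whose half-spin weight is killed by $z$. Up to a rational line bundle, a homogeneous bundle with Tits class $[D]$ on this variety comes from a representation of $\mathrm{GL}_n$ of odd degree. Its rank is thus divisible by $2^{v_2(n)}$, and $v_2(n)\geq k$. By~\eqref{irf}, after these extensions $D$ is equivalent to a division algebra $D'$ of degree at least $p^{\min\{i,k\}}$.

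All orthogonal involutions involved are now hyperbolic, so the group splits over the function field of $\SB(D')$. By Lemma~\ref{equiv}, $H\simeq H(\SB(D'))$. Karpenko~\cite{Ka96} proved that on the Severi--Brauer variety of a division algebra of $p$-power degree, all rational cycles of positive codimension are divisible by $p$. Hence $H=\Fp[x]/(x^{\deg D'})$, which proves~(1).
\end{ntt}

\begin{ntt}
Suppose $z$ is orthogonal. The factors of types $\mathrm A$ and $\mathrm C$ split as soon as $D$ does, so by Lemma~\ref{equiv} we may discard them. Let $d$ be the largest power of $2$ with $d\leq i$. We have to show that $x^d\neq0$. By~\ref{small} we may assume $d\geq4$. We construct the homomorphism required in Lemma~\ref{sphere} factor by factor.

A factor of type $\mathrm B_n$, or of type $\mathrm D_n$ with component $z_0$, is the spin group of a quadratic form with Clifford invariant $[D]$. This form has dimension $N\geq2i+1$, and we take the standard embedding $\Spin_{2d+1}\subset\Spin_N$.

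For a factor of type $\mathrm D_n$ with component $z_\pm$, the underlying algebra of degree $2n$ is equivalent to $D$, so $2^d$ divides $2n$. Since $4$ divides $d$, the spin representation of $\Spin_{2d+1}$, of dimension $2^d$, is orthogonal. A sum of copies of it lifts to a homomorphism $\Spin_{2d+1}\to\Spin_{2n}$, which restricts to $z_+$ or $z_-$ on the center. We compose with an outer automorphism if necessary. This proves~(2).\qed
\end{ntt}

\section{Optimality and the case of quadratic forms}

We now show that Theorem~\ref{main}(2) cannot be improved for any $G_0$. The cocycles produced below are defined over extensions of $F$. Two cocycles have {\em the same indices} if $\ind\beta(\lambda)$ is the same for both, for all $\lambda$.

\begin{thm}\label{optimal}
Let $p=2$, and fix $\xi$ and $z$.
\begin{enumerate}
\item Every integer $e$ with $j(z)\leq e\leq\min\{k(z),\ii(z)\}$ is the value of $j(z)$ for a cocycle with the same indices as $\xi$.
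\item If $z$ is orthogonal, every integer allowed by Theorem~\ref{main}(2) is the value of $j(z)$ for a cocycle with the same $\ii(z)$ as $\xi$.
\end{enumerate}
\end{thm}

\begin{ntt}\label{weil}
The intermediate values come from Weil transfers. For a smooth geometrically integral quasi-projective variety $Y$, let $Y^+$ be the quotient of $Y\times Y\times\mathbb G_m$ by the free involution $(y,y',s)\mapsto(y',y,-s)$. It has a point over $\Omega$ whenever $Y$ has a point over an extension of $\Omega$ of degree at most $2$. Conversely, $Y$ has a point over a quadratic extension of $F(Y^+)$.

If a cycle on $\bar\XX$ is rational over a quadratic extension, then its square is rational, being its norm~\cite{Ka00}. Together with~\ref{special}, this gives
\begin{equation}\label{step}
j(z)_{F(Y^+)}\leq j(z)_{F(Y)}+1.
\end{equation}
\end{ntt}

\begin{proof}[Proof of Theorem~\ref{optimal}]
(1) We first reach the upper bound. For $\chi\in\Lambda/\Lambda_r$, let $D_\chi$ be the division algebra in the class $\beta(\chi)$. Together with $\xi$, these algebras define a cocycle $\xi'$ of $G_0^{\mathrm{ad}}\times\prod_\chi\mathrm{PGL}_{\deg D_\chi}$, with Tits map $\beta'$. Let $S$ be the cover of this group with character lattice $\ker\beta'$. Then $\xi'$ lifts to $S$, and the lift is the fiber of $\mathrm{GL}_N\to\mathrm{GL}_N/S$ at a rational point. Let $\eta$ be the generic fiber, defined over $F_1=F(\mathrm{GL}_N/S)$, and let $\xi_1$ be its image under $S\to G_0$.

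The Tits map of $\eta$ kills $\ker\beta'$, so the Tits class of $\chi$ for $\xi_1$ has index dividing $\deg D_\chi$. By specialization, equality holds. Thus $\xi_1$ has the same indices as $\xi$. We may assume $\ii(z)>0$. Then $z$ factors through the image of $\beta$, which is also the image of $\beta'$, so it extends to a homomorphism $z'$ for $S$. By~\ref{hopf} and~\ref{table},
\[
j(z)_{\xi_1}\geq j(z')_\eta=k(z')=\min\{k(z),\ii(z)\}.
\]

Now let $Y_0$ be the $F_1$-variety of isomorphisms between the adjoint torsors defined by $\xi_1$ and $\xi$. It is the generic fiber of a smooth connected $F$-variety with a rational point. By~\ref{special}, over $F_1(Y_0)$ the cocycle $\xi_1$ has the same indices and the same $j(z)$ as $\xi$ has over $F$.

Put $Y_{r+1}=Y_r^+$. Each $Y_r$ has a point over $F_1(Y_0)$, so the indices of $\xi_1$ do not change over $F_1(Y_r)$. By Sylow's theorem, $Y_0$ has a point over a tower of quadratic extensions of some odd degree extension of $F_1$. So $Y_r$ has a point of odd degree for large $r$, and then $j(z)$ is the same over $F_1(Y_r)$ as over $F_1$. By~\eqref{step}, the values of $j(z)$ over the fields $F_1(Y_r)$ skip no integer.

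(2) By (1), it suffices to reach a value at most $\lceil\log_2(i+1)\rceil$, where $i=\ii(z)\geq1$. Make the first field extension of~\ref{reduce}. One factor is then the spin group of a form $q$ with Clifford invariant $[D]$. Pass to the function field of the orthogonal grassmannian that makes $q$ Witt equivalent to a form of dimension $2i+1$ or $2i+2$. The homogeneous bundles with Tits class $[D]$ on it have rank divisible by $2^i$ (see~\cite{Me}), so $\ind D$ is unchanged by~\eqref{irf}. Lemma~\ref{equiv} and~\ref{table}, applied to the smaller form, give the bound.
\end{proof}

\begin{cor}\label{qf}
Consider quadratic forms of dimension $2n+1$, or of dimension $2n+2$ and trivial discriminant. Let $2^{\ii_S}$ be the index of the Clifford invariant. The pairs $(\ii_S,j_1)$ that occur over extensions of $F$ are exactly those with
\[
0\leq\ii_S\leq n,\qquad\lceil\log_2(\ii_S+1)\rceil\leq j_1\leq\min\{\ii_S,\lceil\log_2(n+1)\rceil\}.
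\]
\end{cor}

Indeed, every $\ii_S\leq n$ is attained by adding hyperbolic planes to a generic form.

\section{Algebras with orthogonal involution}

From now on $p=2$, and $(A,\sigma)$ is a central simple algebra of degree $2n\geq6$ with an orthogonal involution of trivial discriminant. Let $2^{\ii_A}$, $2^{\ii_+}$ and $2^{\ii_-}$ be the indices of $A$ and of the components $\C_+$, $\C_-$ of its Clifford algebra, labelled so that $\ii_+\leq\ii_-$. We have $\ii_A\leq v_2(n)+1$. By~\cite[(9.12)]{BI}, $\ii_-\leq\ii_++\ii_A$, and $\ii_-=\ii_+$ if $n$ is odd.

\begin{ntt}\label{halfspin}
If $n$ is odd, the only degree one parameter is $j(z_0)$. If $n$ is even, take for $x_1$ the class of $\omega_1$, as in~\cite{QSZ}. Then $j_1=\max\{j(z_+),j(z_-)\}$ and $j_2=j(z_0)$. Theorem~\ref{main}(1) gives
\[
j(z_\pm)=\min\{v_2(n),\ii_A,\ii_\mp\},
\]
which recovers Zhykhovich's formula $j_1=\min\{v_2(n),\ii_A,\ii_-\}$ from~\cite{Zh}. It remains to describe $j(z_0)$. Note that $\ii(z_0)=\ii_+$.
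\end{ntt}

We say that an integer $e$ {\em occurs} if it is the value of $j(z_0)$ for an algebra with involution, over an extension of $F$, having the same $n$, $\ii_A$, $\ii_+$ and $\ii_-$ as $(A,\sigma)$.

\begin{thm}\label{invol}
The largest integer that occurs is $e_{\max}=\min\{\ii_+,\lceil\log_2n\rceil\}$. Let $0\leq e<e_{\max}$, and let $n_e$ be the largest integer with $n_e\leq2^e$ and $n_e\equiv n\bmod\ind A$.
\begin{enumerate}
\item Unless $e=\ii_A=v_2(n)+1$, the integer $e$ occurs if and only if $\ii_-<n_e$.
\item Suppose $e=\ii_A=v_2(n)+1$, so that $n_e=2^{e-1}$. Then $e$ occurs if $\ii_-\leq n_e$. It does not occur if $\ii_->n_e$ and $\ii_+\geq n_e$.
\end{enumerate}
\end{thm}

\begin{rem}\label{open}
The only question left open is whether $e=\ii_A$ occurs when
\[
v_2(n)+1=\ii_A<\ii_+<2^{\ii_A-1}<\ii_-.
\]
These inequalities force $8\mid n$ and $n\geq24$.
\end{rem}

\begin{ex}
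Let $\deg A=12$, $\ind A=2$ and $\ind\C_+=8$. If $\ind\C_-=8$, both $j_2=2$ and $j_2=3$ occur. If $\ind\C_-=16$, then necessarily $j_2=3$. All three numbers $\ii(z)$ are the same in the two cases.
\end{ex}

\begin{proof}[Proof of the existence statements]
By Theorem~\ref{optimal}(1), $e_{\max}$ occurs. For $e<e_{\max}$, it suffices to find an extension that preserves the indices and over which $j(z_0)\leq e$.

In both cases $2\leq n_e<n$. Let $Y$ be the variety of isotropic right ideals of reduced dimension $n-n_e$. Over $F(Y)$, the algebra with involution is Witt equivalent to one of degree $2n_e$. So by Lemma~\ref{equiv} and~\ref{table}, $j(z_0)\leq\lceil\log_2n_e\rceil$ over $F(Y)$. The Levi subgroup of $Y$ is isogenous to $\mathrm{GL}_{n-n_e}\times\Spin_{2n_e}$. Since $\ind A$ divides $n-n_e$ and $2n_e$, the homogeneous bundles with the central character of $\omega_1$ have rank divisible by $\ind A$. Those with a half-spin character have rank divisible by $2^{n_e-1}$ (see~\cite{Me}). If $\ii_-<n_e$, then~\eqref{irf} shows that $F(Y)$ preserves all indices, and we are done.

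In case (2) with $\ii_-=n_e$, the integer $n$ is even, and indices drop over $F(Y)$ by a factor of at most $2$. Over $F(Y^+)$ we have $j(z_0)\leq e$ by~\eqref{step}. This field is the function field of the Weil transfer of $Y_{F(s)}$ from $F(s)$ to $F(s^2)$. The index reduction formula for groups of outer type~\cite{MPW} is~\eqref{irf}, with each term computed over the field of definition of the highest weight of $\EE$ and multiplied by the degree of that field. If that field is $F(s)$, the term is a multiple of $2\ind D_{F(Y)}$. If it is $F(s^2)$, then $\beta(\EE)$ is the corestriction of a Tits class defined over $F$, hence zero. So $F(Y^+)$ preserves all indices.
\end{proof}

The remaining statements of the theorem are proved in the next section.

\section{The missing values}\label{obstruction}

\begin{ntt}\label{cases}
Assume that $e=j(z_0)<e_{\max}$, and put $d=2^e$, $i=\ii_+$ and $a=\ii_A$. Theorem~\ref{main} gives $e<i<d$, so $d\geq4$. If $a=0$, then $\ii_-=i<d=n_e$, as required. Let $a\geq1$ and put $m=2^{a-1}$.

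For even $n$, the relation $z_0=z_++z_-$ gives $e\geq\min\{j(z_+),j(z_-)\}$. So by~\ref{halfspin} we have $e\geq\min\{a,v_2(n)\}\geq a-1$; this is trivial for odd $n$. We must therefore find a contradiction in each of the following cases:
\begin{itemize}
\item[(A)] $n\equiv d\bmod2^a$ and $\ii_-\geq d$;
\item[(B)] $n$ is odd and $i=\ii_-=d-1$;
\item[(C)] $a=v_2(n)+1\geq2$, $e>a$ and $\ii_-\geq d-m$;
\item[(D)] $a=v_2(n)+1\geq2$, $e=a$, $\ii_->m$ and $i\geq m$.
\end{itemize}
In all of them $d\leq2i$. Indeed, in (A) we have $2i\geq(e+1)+(d-a)\geq d$, and $d=2i$ only for $(d,i,a,\ii_-)=(8,4,4,8)$. In (C) we have $i\geq d-m-a\geq d/2$, and $d=2i$ only for $(d,i,a,\ii_-)=(8,4,2,6)$.

By Lemma~\ref{equiv}, adding hyperbolic planes changes neither $e$ nor the indices. It increases $n$ by multiples of $2^a$. So we may assume that $n\geq2d+4$, and that $4\mid n$ in case (A).
\end{ntt}

\subsection*{Rational bundles on the maximal grassmannian}

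\begin{ntt}
Let $Y$ be the product of $\SB(A)$ with the variety of maximal isotropic right ideals attached to $\C_+$, so that $\bar Y=\OGr\times\pp^{2n-1}$. We take coefficients in $\zz_{(2)}$. Let $T$ be the tautological bundle on $\OGr$, written formally as a sum of line bundles $T_k$. Let $L$ be the square root of $\det T$, and let $y=\OO(-1)$ on $\pp^{2n-1}$.

Put $t=1-y$, and let $\gamma_l$ be the $l$-th elementary symmetric function of the $1-T_k$. For the topological filtration $\tau^*$, the leading term of $t$ is the hyperplane class, also written $t$. That of $\gamma_l$ is $c_l=c_l(T^*)=2e_l$. The products of distinct $e_l$, $1\le l<n$, form a basis of $\CH(\OGr)$ by~\cite[\S86]{EKM}. Since $T+T^*=2n$, the even power sums of the Chern roots of $T$ vanish. Comparing Chern characters gives $\prod(1+T_k)=2^nL$, that is,
\begin{equation}\label{L}
L=\sum_{l\geq0}(-1/2)^l\gamma_l.
\end{equation}

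We compute in $K_0(\bar Y)\otimes\mathbb Q$ modulo $\tau^n$. Let $R$ be the $\zz_{(2)}$-subalgebra generated by $t$ and the $\gamma_l$. The relations
\begin{equation}\label{rel}
\lambda^k(T+T^*)=\tbinom{2n}{k}
\end{equation}
express $\gamma_l^2$ as $2\sum_{k\geq1}\pm\gamma_{l-k}\gamma_{l+k}$ plus monomials of higher degree. Hence the monomials $t^r\gamma_{l_1}\cdots\gamma_{l_k}$ with distinct indices and degree less than $n$ span $R$. Their leading terms are independent. So they are a basis of $R$ and a $\mathbb Q$-basis of the whole ring, compatible with $\tau^*$. We write $f_k$ for the component of degree $k$ of an element $f$ in this basis. In degrees less than $n$,
\[
\gr R/2=E:=\mf[t,c_1,c_2,\dots]/(c_1^2,c_2^2,\dots).
\]

Give $2^b$ times a basis monomial of degree $k$ the {\em weight} $b+k$. This defines a multiplicative filtration. In degrees less than $n$ its graded ring is $E[u,u^{-1}]$, where $u$ is the class of $2$, and $R$ corresponds to $E[u]$. By~\eqref{L}, $L$ has weight $0$ and initial form $\sum c_lu^{-l}$.
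\end{ntt}

\begin{ntt}\label{parity}
The ring $R$ is a quotient of the polynomial ring on $y$ and the $\lambda^k(T)$. Grade this polynomial ring modulo $2$, with $y$ odd and $\lambda^k(T)$ of parity $k$. An element is {\em even modulo $2^c$} if it is the sum of an even element and a multiple of $2^c$, and similarly for odd.

The bundles $T$ and $y$ have Tits class $[A]$. For even $n$, $L$ has Tits class $[\C_+]$. Negative powers of $y$ and $\det T$ can be replaced by polynomials of the same parity, because $y^2$ and $(\det T)^2$ are unipotent. So by~\ref{panin}, every rational class can be written as
\begin{equation}\label{PQ}
f=P+QL,
\end{equation}
where $P$ is even modulo $2^a$, $Q$ is divisible by $2^i$, and, if $n$ is even, $Q/2^i$ is even modulo $2^{\ii_--i}$.

Let $\iota$ be the involution that changes the sign of odd elements. It replaces $1-T_k$ by $2-(1-T_k)$ and $t$ by $2-t$, so it preserves weights. Since $2^a$ divides $\binom{2n}k$ for odd $k$, it preserves the relations~\eqref{rel} modulo $2^{a+1}$. Thus it acts on $R$ modulo $2^{a+1}$ and modulo weights $\geq n$. On $E[u]/(u^{a+1})$ it adds $u$ to $t$ and to each Chern root:
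\[
\iota(t)=t+u,\qquad\iota(c_l)=\sum_{b\geq0}\tbinom{n-l+b}{b}u^bc_{l-b}.
\]
If an element of weight less than $n$ is even modulo $2^c$, with $c\leq a$, then its initial form is $\iota$-invariant modulo $u^{c+1}$. Modulo $u^2$ we have $\iota=1+u\partial$, where $\partial$ is the derivation of $E$ with $\partial t=1$ and $\partial c_l=(n-l+1)c_{l-1}$.
\end{ntt}

\begin{lem}\label{symbol}
Let $f=P+QL\in\tau^N$ be as in~\eqref{PQ}, with $N\leq2i+2$. Then $Q$ has weight at least $N-1$. Write its part of weight $N-1$ as
\[
\bar Q=\sum_{0\leq r\leq N-1-i}q_ru^{N-1-r},\qquad q_r\in E\text{ of degree }r.
\]
\begin{enumerate}
\item For $N\leq k<n$, the element $2^{k-N+1}f_k$ lies in $R$, and its class in $E$ is $\sum q_rc_{k-r}$.
\item We have $\partial\bigl(\sum q_rc_{N-1-r}\bigr)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $Q$ has weight $w\leq N-2$, with initial form $\sum_{r\leq w-i}q_ru^{w-r}$. The components of $QL$ of degree less than $N$ are those of $-P$, so they lie in $R$. Therefore the coefficient of $u^{-1}$ in the part of weight $w$ of $QL$ vanishes:
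\[
\sum q_rc_{w+1-r}=0.
\]
Here $r\leq i$, so the $q_r$ involve only $t,c_1,\dots,c_i$. The indices $w+1-r$ are distinct and greater than $i$. Hence all $q_r$ vanish, a contradiction.

So $QL$ has weight at least $N-1$. The components of $P$ of degree at least $N$ have weight at least $N$, which gives (1). The other components are those of $-QL$. Thus $P$ has weight at least $N-1$, and its part of that weight is $\sum q_rc_{N-1-r}$ modulo $u$. As $P$ is even modulo $2$, this gives (2).
\end{proof}

\begin{ntt}\label{alpha}
In a hyperbolic space of dimension $2d+2$, the Lagrangians meeting a fixed one in a hyperplane form a $\pp^d$. Using two orthogonal such spaces, we obtain an embedding $\pp^d\times\pp^d\subset\OGr$. Let $\zeta,\eta$ be the bundles $\OO(-1)$ on the two factors and $s_1,s_2$ the hyperplane classes. Restriction is given by
\begin{equation}\label{test}
T\mapsto n+\zeta-\zeta^{-1}+\eta-\eta^{-1},\quad L\mapsto\zeta\eta,\quad
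e_k\mapsto s_1^k+s_2^k+2\sum_{0<l<k}s_1^{k-l}s_2^l.
\end{equation}

By Lemma~\ref{equiv}, $H(Y)\simeq H$. So $c_1(L)^d$ or $(c_1(L)+t)^d$ vanishes in $H(Y)$. Restricting to the first $\pp^d$, we find a rational cycle that restricts to $s_1^k$ modulo $2$, for some $k$ with $1\leq k\leq d$. The Steenrod operation~\cite[Ch.~XI]{EKM} of degree $2^{v_2(k)}$ sends $s_1^k$ to $s_1^{k+2^{v_2(k)}}$. Iterating, we get a rational cycle $\alpha\in\CH^d(\bar Y)$ that restricts to an odd multiple of $s_1^d$.

By Gabber's theorem on alterations of odd degree~\cite[Thm.~2.1]{IT}, $\alpha$ is a $\zz_{(2)}$-combination of classes $g_*[V]$, where $V$ is regular and $g\colon V\to Y$ is projective. Let $f\in\tau^d$ be the same combination of the classes $g_*[\OO_V]$. It is rational, with leading term $\alpha$. The term of degree $2$ of the Todd class is $(c_1^2+c_2)/12$. So by the Grothendieck--Riemann--Roch theorem, the cycle
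\[
\alpha'=4\ch_{d+2}(f)
\]
is rational. Let $f'\in\tau^{d+2}$ be a rational class with leading term $\alpha'$.

Since $d\leq2i$, Lemma~\ref{symbol} applies to $f$ with $N=d$ and to $f'$ with $N=d+2$. We denote the resulting forms by $\bar Q=\sum q_ru^{d-1-r}$ and $\bar Q'$. Lifting the $q_r$ to $\gr R$, we have
\begin{equation}\label{lead}
\alpha\equiv\sum_{r\leq d-1-i}q_re_{d-r}\mod\gr R.
\end{equation}
Restriction to $\pp^d$ shows that $q_0=1$.
\end{ntt}

\subsection*{Two restrictions}

The theorem will follow from the next two lemmas. We write $S=1+S^1+S^2+\cdots$ for the total Steenrod operation on $E[u]$. It replaces $x$ by $x+x^2$ when $x$ is $t$, $u$ or a Chern root, and it commutes with $\iota$.

\begin{lem}\label{secondary}
There is an $\varepsilon\in\mf$, equal to $0$ if $d<2i$, such that
\begin{equation}\label{Qprime}
\bar Q'=S^2\bar Q+(u+c_1)S^1\bar Q+c_2\bar Q+\varepsilon u^ic_{i+1}.
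\end{equation}
If $n$ is even, then
\begin{equation}\label{key}
\bigl(uc_1+\tbinom n2u^2\bigr)\bar Q\equiv\varepsilon u^i(\iota c_{i+1}-c_{i+1})\mod u^{\ii_-+1}.
\end{equation}
\end{lem}

\begin{lem}\label{primary}
In cases (C) and (D), there is an $r\geq\min\{m,i-1\}$ with $q_r\notin c_1E$.
\end{lem}

\begin{proof}[End of the proof of Theorem~\ref{invol}]
The ideal $c_1E$ is the annihilator of $c_1$. It is stable under $S$ and, for even $n$, under $\partial$. We go through the cases of~\ref{cases}.

(A) If $d<2i$, the coefficient of $u^d$ in~\eqref{key} gives $c_1=0$, which is false. Otherwise $d=8$, $i=4$ and $8\mid n$, and the right side of~\eqref{key} is $\varepsilon u^8c_1$. Hence $\varepsilon=1$ and $\bar Q\equiv u^7$ modulo $c_1$. By~\eqref{Qprime}, $\bar Q'\equiv c_2u^7+c_5u^4$ modulo $c_1$. But $\partial(c_2c_7+c_5c_4)\equiv c_3c_5$ modulo $c_1$, contrary to Lemma~\ref{symbol}(2) for $f'$.

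(B) Here $\bar Q=u^{d-1}$ and $\partial c_{d-1}=c_{d-2}\neq0$, contrary to Lemma~\ref{symbol}(2).

(C) We have $i\geq d/2>m$, so $q_r\notin c_1E$ for some $r\geq m$. If $a\geq3$, then $4\mid n$ and $\varepsilon=0$. As $d-r\leq\ii_-$, the coefficient of $u^{d-r}$ in~\eqref{key} gives $c_1q_r=0$, a contradiction.

Let $a=2$, so that $n\equiv2\bmod4$ and $q_r=0$ for $r>3$. The right side of~\eqref{key} is $\varepsilon u^{d-2}c_3$, because $\varepsilon\neq0$ forces $d=8$, $i=4$ and $\ii_-=6$. The coefficients of $u^{d-3}$ and $u^{d-2}$ give
\[
c_1q_3=0,\qquad c_1q_2+q_3=\varepsilon c_3.
\]
Thus $q_3\in c_1E$. It follows that $\varepsilon=0$, $q_2\notin c_1E$ and $q_3=c_1q_2\neq0$. Modulo the $c_l$ with $l\geq d-4$, Lemma~\ref{symbol}(2) now reads $c_1q_2c_{d-5}=0$. This is false, since $d-5\geq3$.

(D) We have $\min\{m,i-1\}\leq r\leq2m-1-i$ for the index $r$ of Lemma~\ref{primary}. This forces $i=m$ and $r=m-1$. Then $m>a$, so $4\mid n$. The coefficient of $u^{m+1}$ in~\eqref{key} gives $c_1q_{m-1}=\varepsilon(n-m)c_m=0$, a contradiction.
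\end{proof}

\subsection*{Proof of Lemma~\ref{secondary}}

Let $b\in R$ be a combination of basis monomials of degree $k$. The sum $\sum_l2^l\ch_{k+l}(b)$ is obtained from the leading term of $b$ by the substitution
\[
x\mapsto(1-e^{-2x})/2=x-x^2+\tfrac23x^3-\cdots
\]
in $t$ and in the Chern roots of $T^*$. So for $l\leq2$, the element $2^l\ch_{k+l}(b)$ lies in $\gr R$, and its class in $E$ is $S^l$ of the class of $b$.

Apply this to $b=2^{k-d+1}f_k$ for $k=d,d+1,d+2$. By Lemma~\ref{symbol}(1), the class of $2\alpha'=8\ch_{d+2}(f)$ in $E$ is the part of degree $d+2$ of
\[
\sum_rS(q_r)\sum_{l\geq d-r}S(c_l).
\]
Let $\pi\colon E[u]\to E$ be the $E$-linear map with $\pi(u^{l-1})=c_l$. Up to degree $k+2$, Wu's formula gives
\begin{align*}
\sum_{l\geq k}S(c_l)&=c_k+(c_1c_k+kc_{k+1})+\bigl(c_2c_k+(k-1)c_1c_{k+1}+\tbinom k2c_{k+2}\bigr)\\
&=\pi\bigl(S(u^{k-1})(1+u+c_1+c_2)\bigr).
\end{align*}
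So the class of $2\alpha'$ is $\pi\bigl(S^2\bar Q+(u+c_1)S^1\bar Q+c_2\bar Q\bigr)$. By Lemma~\ref{symbol}(1) for $f'$, it is also $\pi(\bar Q')$.

The difference of the two arguments of $\pi$ has the form $\sum_{r\leq d+1-i}g_ru^{d+1-r}$, with $\sum g_rc_{d+2-r}=0$. If $d<2i$, all $g_r$ vanish, as in the proof of Lemma~\ref{symbol}. If $d=2i$, the $g_r$ involve only $t,c_1,\dots,c_{i+1}$. Then $g_r=0$ for $r\leq i$ and $g_{i+1}c_{i+1}=0$, so $g_{i+1}=\varepsilon c_{i+1}$. This proves~\eqref{Qprime}.

Let $n$ be even. By~\ref{parity}, $\bar Q$ and $\bar Q'$ are $\iota$-invariant modulo $u^{\ii_-+1}$, and hence so are $S^1\bar Q$ and $S^2\bar Q$. Since $\iota c_1=c_1$ and $\iota c_2=c_2+uc_1+\binom n2u^2$, applying $\iota-1$ to~\eqref{Qprime} gives~\eqref{key}.\qed

\subsection*{Proof of Lemma~\ref{primary}}

We need a congruence for Laurent polynomials $\Gamma(\zeta,\eta)$ over $\zz_{(2)}$, both variables being odd. Write $\Gamma=\sum\Gamma_{k,l}s_1^ks_2^l$, where now $s_1=1-\zeta$ and $s_2=1-\eta$.

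\begin{lem}\label{congr}
Let $\Gamma$ be odd modulo $2^{v+1}$, and let $k,l$ be positive multiples of $2^v$. If $2^{v+1}$ divides $\Gamma_{k-1,l-1}$, then it divides $k\Gamma_{k,l-1}+l\Gamma_{k-1,l}$.
\end{lem}

\begin{proof}
The substitution $s_1\mapsto2-s_1$, $s_2\mapsto2-s_2$ changes the sign of $\Gamma$ modulo $2^{v+2}$. Comparing the coefficients of $s_1^{k-1}s_2^{l-1}$, we get
\[
\sum_{(b,c)\neq(0,0)}2^{b+c}\tbinom{k-1+b}{b}\tbinom{l-1+c}{c}\Gamma_{k-1+b,l-1+c}\equiv0\mod2^{v+2}.
\]
For $b\geq1$ we have
\begin{equation}\label{binom}
v_2\Bigl(2^b\tbinom{k-1+b}{b}\Bigr)\geq v_2(k)+b-v_2(b).
\end{equation}
So only the terms $(1,0)$, $(0,1)$, $(2,0)$ and $(0,2)$ can contribute. The last two have the factors $2k(k+1)$ and $2l(l+1)$, so they vanish if $v=0$. If $v\geq1$, they vanish because $\Gamma_{k+1,l-1}$ and $\Gamma_{k-1,l+1}$ are even. Indeed, modulo $2$, $\Gamma$ has the form $\zeta\Gamma'(s_1^2,s_2^2)+\eta\Gamma''(s_1^2,s_2^2)$, which contains no monomial with two odd exponents.
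\end{proof}

In cases (C) and (D), $m$ is even, $n\equiv m\bmod2m$, $2m\mid d$, $i\geq m$ and $i>a$. Put $l_0=\min\{m,i-1\}\geq2$.

\begin{ntt}
Following~\eqref{test}, substitute $\zeta\eta$ for $L$ in~\eqref{PQ}, and substitute for $\lambda^k(T)$ the coefficient of $x^k$ in
\[
(1+x)^n\,\frac{1+x\zeta}{1+x\zeta^{-1}}\cdot\frac{1+x\eta}{1+x\eta^{-1}}.
\]
This gives Laurent polynomials $f(\zeta,\eta,y)$ and $P(\zeta,\eta,y)$, congruent modulo $2^i$. The first lies in $(s_1,s_2,t)^d$, and its form of degree $d$ is the restriction of $\alpha$. The second can be written as
\[
P(\zeta,\eta,y)=P(\zeta,1,y)+(\eta-\eta^{-1})g(\zeta,\eta,y).
\]
Since $m$ divides $\binom nk$ for odd $k$, $P$ is even and $g$ is odd modulo $m$.

Moreover, $P(\zeta,1,y)+ng(\zeta,1,y)$ is even modulo $2m$. Indeed, as $2m$ divides $n^2$, this expression is a ring homomorphism in $P$ modulo $2m$. It amounts to dropping the factor in $\eta$ and replacing $(1+x)^n$ by
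\[
(1+x)^n+nx(1+x)^{n-1}=\sum_k(k+1)\tbinom nkx^k,
\]
whose odd coefficients are divisible by $2m$. The same arguments apply when the factor in $\zeta$ is omitted, that is, when the first variable is $1$.

Put
\[
\Phi=f(\zeta,\eta,\zeta)-f(1,\eta,\zeta),\qquad
\Gamma=-\eta^{-1}\bigl(g(\zeta,\eta,\zeta)-g(1,\eta,\zeta)\bigr).
\]
Then $\Gamma$ is even modulo $m$, and $\Phi(\zeta,\eta)-\Phi(\zeta,1)\equiv s_2(2-s_2)\Gamma$ modulo $2^i$. That is, $\Phi_{k,l+1}\equiv2\Gamma_{k,l}-\Gamma_{k,l-1}$ modulo $2^i$ for $l\geq0$. Since $\Phi_{k,l}=0$ for $k+l<d$, induction on $l$ gives
\begin{equation}\label{low}
v_2(\Gamma_{k,l})\geq i-1-l\quad\text{if }k+l<d-1.
\end{equation}
For $1\leq l\leq l_0$, let $\theta_l\in\mf$ be the class of $\Gamma_{d-l,l-1}$. By~\eqref{low}, it is also the class of $\Phi_{d-l,l}/2$.
\end{ntt}

\begin{ntt}
We show that $\theta_{l_0}=0$. The Laurent polynomial $\Psi=\Phi(\zeta,1)-n\Gamma(\zeta,1)$ is even modulo $2m$, so it is invariant under $s_1\mapsto2-s_1$ modulo $4m$. Compare the coefficients of $s_1^{d-1}$, using~\eqref{binom} with $k=d$. We find that $2m$ divides $\Psi_{d-1}=-n\Gamma_{d-1,0}$. Thus $\theta_1=0$.

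Now let $0<l<l_0$ and $v=v_2(l)=v_2(d-l)$. Then $2^{v+1}$ divides $m$, and $i-l\geq m-l\geq2^v\geq v+1$. By~\eqref{low}, Lemma~\ref{congr} applies to $\zeta\Gamma$ with $k=d-l$. Again by~\eqref{low}, the two coefficients in its conclusion have classes $\theta_l$ and $\theta_{l+1}$. Hence $\theta_l=\theta_{l+1}$, and the claim follows.
\end{ntt}

\begin{ntt}
Let $a_r$ and $b_r$ be the coefficients of $t^r$ and of $c_{l_0}t^{r-l_0}$ in $q_r$, with $b_r=0$ for $r<l_0$. We compute $\Phi_{d-l_0,l_0}$ modulo $4$ from~\eqref{test} and~\eqref{lead}. Since $c_l$ restricts to $2s_1^l+2s_2^l$ modulo $4$, the elements of $\gr R$ contribute nothing. Since $d-r>l_0$, the term $q_re_{d-r}$ contributes $2a_r+2b_r$. Therefore
\begin{equation}\label{sum}
\sum_r(a_r+b_r)=\theta_{l_0}=0.
\end{equation}

Recall that $a_0=1$, and let $r$ be the largest index with $a_r=1$. We claim that $m$ divides $r$. If not, put $k=d-r$ and $v=v_2(k)$, so that $2^{v+1}$ divides $m$. The Laurent polynomial $f(\zeta,1,y)-f(1,1,y)$ is even modulo $m$, and its form of degree $d$ is $\sum_{r'} a_{r'}s_1^{d-r'}t^{r'}$ modulo $2$. Multiply it by $(\zeta-y)^{d-1-r}$, and by $\zeta$ if this is needed to make it odd. The product lies in $(s_1,t)^{k+d-1}$, and its coefficient of $s_1^kt^{d-1}$ is odd. This contradicts Lemma~\ref{congr} in the variables $\zeta,y$, with $l=d$.

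If $r>0$, then $r\geq m\geq l_0$ and $q_r\notin c_1E$. If $r=0$, then~\eqref{sum} gives an index $r'\geq l_0$ with $b_{r'}=1$, and $q_{r'}\notin c_1E$ because $l_0\geq2$. This proves Lemma~\ref{primary}.\qed
\end{ntt}

\begin{thebibliography}{MPW}

\bibitem[BI]{BI} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol, \emph{The book of involutions}, AMS Colloq. Publ. 44, 1998.

\bibitem[EKM]{EKM} R.~Elman, N.~Karpenko, A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, AMS Colloq. Publ. 56, 2008.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Ha]{Ha} O.~Haution, Integrality of the Chern character in small codimensions, \emph{Adv. Math.} 231 (2012), 855--878.

\bibitem[IT]{IT} L.~Illusie, M.~Temkin, Expos\'e X: Gabber's modification theorem (log smooth case), \emph{Ast\'erisque} 363--364 (2014).

\bibitem[Ju]{Ju} C.~Junkins, The $J$-invariant and Tits algebras for groups of inner type $E_6$, arXiv:1112.1454.

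\bibitem[Ka96]{Ka96} N.~Karpenko, Grothendieck Chow motives of Severi--Brauer varieties, \emph{St. Petersburg Math. J.} 7 (1996), 649--661.

\bibitem[Ka00]{Ka00} N.~Karpenko, Weil transfer of algebraic cycles, \emph{Indag. Math.} 11 (2000), 73--86.

\bibitem[Kc]{Kc} V.~Kac, Torsion in cohomology of compact Lie groups and Chow rings of reductive algebraic groups, \emph{Invent. Math.} 80 (1985), 69--79.

\bibitem[KM]{KM} N.~Karpenko, A.~Merkurjev, Canonical $p$-dimension of algebraic groups, \emph{Adv. Math.} 205 (2006), 410--433.

\bibitem[Me]{Me} A.~Merkurjev, Maximal indexes of Tits algebras, \emph{Doc. Math.} 1 (1996), 229--243.

\bibitem[MPW]{MPW} A.~Merkurjev, I.~Panin, A.~Wadsworth, Index reduction formulas for twisted flag varieties~I, \emph{$K$-Theory} 10 (1996), 517--596.

\bibitem[Pa]{Pa} I.~Panin, On the algebraic $K$-theory of twisted flag varieties, \emph{$K$-Theory} 8 (1994), 541--585.

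\bibitem[PS10]{PS10} V.~Petrov, N.~Semenov, Generically split projective homogeneous varieties, \emph{Duke Math. J.} 152 (2010), 155--173.

\bibitem[PS21]{PS21} V.~Petrov, N.~Semenov, Hopf-theoretic approach to motives of twisted flag varieties, \emph{Compos. Math.} 157 (2021); arXiv:1908.08770.

\bibitem[PSZ]{PSZ} V.~Petrov, N.~Semenov, K.~Zainoulline, $J$-invariant of linear algebraic groups, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 41 (2008), 1023--1053.

\bibitem[QSZ]{QSZ} A.~Qu\'eguiner-Mathieu, N.~Semenov, K.~Zainoulline, The $J$-invariant, Tits algebras and triality, \emph{J. Pure Appl. Algebra} 216 (2012); arXiv:1104.1096.

\bibitem[Za]{Za} K.~Zainoulline, Twisted gamma filtration of a linear algebraic group, \emph{Compos. Math.} 148 (2012); arXiv:1102.0037.

\bibitem[Zh]{Zh} M.~Zhykhovich, The $J$-invariant over splitting fields of Tits algebras, \emph{Compos. Math.} 160 (2024); arXiv:2205.02819.

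\end{thebibliography}

\end{document}
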